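# An elementary proof of the Mateu–Prat–Verdera theorem on capacities of scalar Riesz kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mateu, Prat and Verdera proved that the capacity associated with the kernel $x/|x|^2$ in $\mathbb R^n$ is comparable to the capacity defined by $n-1$ of its components and a linear growth condition. Their proof adapts Tolsa's proof of the semiadditivity of analytic capacity. We give a short, self-contained proof that uses no $T(b)$ or $T(1)$ theorem and no induction on scales. The main step replaces a real distribution by a positive measure using duality, the intermediate value theorem and one Vitali covering.

## 1. Introduction

Let $n\ge2$, $K(x)=x/|x|^2$ and $K^i(x)=x_i/|x|^2$. Functions and distributions are real. For a compactly supported distribution $T$, set
$$G(T)=\sup \frac{|\langle T,\varphi\rangle|}{l(Q)}.$$
The supremum is over all cubes $Q$, of side length $l(Q)$, and all $\varphi\in C_c^\infty(Q)$ with $\|\partial^s\varphi\|_{H^1}\le l(Q)$ for $|s|=n-1$. Here $\|g\|_{H^1}=\|g\|_1+\sum_j\|R_jg\|_1$, and the $R_j$ are the classical Riesz transforms. For a compact set $E\subset\mathbb R^n$ and $1\le k\le n$, define
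$$\begin{aligned}
\Gamma(E)&=\sup\{|\langle T,1\rangle| : \operatorname{supp}T\subset E,\ \|K*T\|_\infty\le1\},\\
\Gamma_{\hat k}(E)&=\sup\{|\langle T,1\rangle| : \operatorname{supp}T\subset E,\ G(T)\le 1,\ \|K^i*T\|_\infty\le1\text{ for } i\ne k\}.
\end{aligned}$$
Let $\Gamma_+(E)$ be defined like $\Gamma(E)$, but with $T$ a positive measure.

**Theorem.** *There is $C=C(n)$ such that, for every compact $E\subset\mathbb R^n$ and every $k$,*
$$C^{-1}\,\Gamma_{\hat k}(E)\le\Gamma_+(E)\le\Gamma(E)\le C\,\Gamma_{\hat k}(E).$$

The comparability of $\Gamma_{\hat k}$ and $\Gamma$ is the main theorem of [MPV]. (The definition of $\Gamma$ in the arXiv text has the misprint $x/|x|^n$; its abstract and proofs concern the kernel of homogeneity $-1$.) Allowing complex distributions changes nothing: multiply $T$ by a unimodular constant and take the real part.

### Previous work

To my knowledge, the only earlier proof is the one in [MPV]. It establishes a localization estimate and outer regularity of $\Gamma_{\hat k}$, and then adapts Tolsa's proof of $\gamma\approx\gamma_+$ [To2]. That argument needs the potential theory of the positive capacity, an induction on scales, and the non-homogeneous $T(b)$ theorem of Nazarov, Treil and Volberg [NTV2]. The missing component is recovered by symmetrization, the non-doubling $T(1)$ theorem, and dualization of a weak $(1,1)$ inequality.

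The comparability $\Gamma\approx\Gamma_+$ is also known for Riesz kernels of all homogeneities, by work of Tolsa [To2], Volberg [Vo] and Prat [P]. These proofs follow the same scheme. Two recent papers prove subadditivity of related capacities by other methods. Sarkar [Sa] treats analytic capacity by planar function theory, and Martín-Agüera and Prat [MP] treat caloric capacities, whose kernels are positive. Neither covers the theorem above.

### What is new

The contribution is the proof, which has two steps.

* **Proposition A** replaces a signed density of linear growth by a positive measure of the same mass, carried by its support. Boundedness of potentials is preserved for all smooth kernels of size $1/|x|$ at once. This statement and its proof appear to be new. They replace Tolsa's construction and the $T(b)$ theorem.
* **Proposition B** recovers the missing component. Its content is known, but we prove it directly, without first proving that an operator is bounded on $L^2$.

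No result on capacities or on non-homogeneous singular integrals is assumed. Beyond basic real and functional analysis, we quote only two textbook facts. They are stated in Section 5 and serve only to handle the definition of $G$.

The argument does not reprove Tolsa's theorem on analytic capacity. For complex $T$, a bound on $\frac1z*T$ does not bound the potentials of the two real kernels separately.

### Borrowed ideas

The use of duality follows Davie and Øksendal [DØ]. The partition of unity in Lemma 2 is that of Harvey and Polking [HP]. Lemma 4 is a version of the localization lemma of [MPV], with a short proof. Symmetrization and its use for $L^2$ estimates are due to Melnikov and Verdera [Me, MV, Ve]. The componentwise inequality (10) appears in [MPV], which credits Semmes. The last part of Section 4 is a reduced form of the non-doubling Calderón–Zygmund decomposition [NTV1, To1]. Everything we use from these sources is proved below.

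## 2. Notation and three elementary lemmas

Constants in $\lesssim$ and $O(\cdot)$ depend only on $n$. Balls are closed, and $aB$ is the concentric dilate of $B$. A **bump** on a ball $B$ of radius $r$ is a smooth function $\varphi$, supported in $B$, with $|\partial^s\varphi|\le r^{-|s|}$ for $|s|\le n-1$.

Fix an even smooth function $\eta\ge0$, supported in $B(0,1)$, with $\int\eta=1$. For a function, measure or distribution $f$ and a radius $r>0$, write $f_r=f*\big(r^{-n}\eta(\cdot/r)\big)$.

**Lemma 1 (duality).** *Let $X$ be a nonempty compact convex set, $\mathcal A$ a family of continuous affine functions on $X$, and $a\in\mathbb R$. Suppose that each finite convex combination of members of $\mathcal A$ is at most $a$ at some point of $X$. Then there is a point of $X$ at which all members of $\mathcal A$ are at most $a$.*

*Proof.* By compactness we may assume that $\mathcal A=\{\ell_1,\dots,\ell_N\}$. If the compact convex set $(\ell_1,\dots,\ell_N)(X)$ missed $(-\infty,a]^N$, a linear functional would separate the two sets strictly. Its coefficients can be taken nonnegative with sum $1$. This gives a convex combination that exceeds $a$ on all of $X$. ∎

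**Lemma 2 (covering).** *Every finite family of balls, with union $W$, contains pairwise disjoint balls $B_1,\dots,B_N$ with $W\subset\bigcup_j 3B_j$. Moreover, there are functions $\varphi_j$ with $\sum_j\varphi_j=1$ on $W$ such that $\varphi_j$ is $O(1)$ times a bump on $4B_j$.*

*Proof.* Repeatedly select a largest ball disjoint from those already selected. This proves the first claim, with radii $r_1\ge r_2\ge\cdots$.

Let $\chi_j$ be rescaled translates of one smooth cutoff, with $1_{3B_j}\le\chi_j\le1_{4B_j}$. Put $\varphi_j=\chi_j\prod_{l<j}(1-\chi_l)$. Then $\sum_j\varphi_j=1-\prod_j(1-\chi_j)=1$ on $W$. For $1\le|s|\le n-1$, the product rule gives
$$|\partial^s\varphi_j(x)|\lesssim\Big(\sum_{l\le j,\ x\in4B_l}r_l^{-1}\Big)^{|s|}.$$
By disjointness and volume comparison, for each integer $q\ge0$ only $O(1)$ balls in this sum have $2^qr_j\le r_l<2^{q+1}r_j$. Hence the sum is $O(1/r_j)$. ∎

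**Lemma 3 (a good radius).** *Let $\sigma\ne0$ be a finite positive measure, $z\in\mathbb R^n$ and $t>0$. There is a ball $B=B(z,r)$ with $r\ge t$ and $\sigma(B)>0$ such that*
$$\sigma(B(z,\rho))\le(\rho/r)^{3/2}\,\sigma(B)\qquad\text{for all }\rho\ge t. \tag{1}$$

*Proof.* The function $\rho^{-3/2}\sigma(B(z,\rho))$ on $[t,\infty)$ is upper semicontinuous, is not identically zero, and tends to $0$ at infinity. Let $r$ be a point where it is largest. ∎

Note that (1) also holds for $t\le\rho\le r$. Any exponent strictly between $1$ and $2$ would serve in place of $3/2$.

## 3. From a signed density to a positive measure

In this section $T\in C_c^\infty(\mathbb R^n)$ satisfies $m:=\int T>0$ and
$$\Big|\int\varphi\, T\Big|\le r\qquad\text{for every bump $\varphi$ on a ball of radius $r$.} \tag{2}$$
Call $L\in C^\infty(\mathbb R^n)$ **admissible** if $\|L*T\|_\infty\le1$ and
$$|\partial^sL(x)|\le|x|^{-1-|s|}\qquad(x\ne0,\ |s|\le n). \tag{3}$$

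**Proposition A.** *There is a positive measure $\mu$ on $\operatorname{supp}T$, of mass $m$, such that $\|L*\mu\|_\infty\lesssim1$ for every admissible $L$.*

If $L$ is smooth off the origin and satisfies (3), then
$$\begin{aligned}
|\partial^sL_r(x)|&\lesssim(r+|x|)^{-1-|s|}&&(|s|\le n),\\
|\partial_r\partial^sL_r(x)|&\lesssim(r+|x|)^{-2-|s|}&&(|s|\le n-1).
\end{aligned}\tag{4}$$
Indeed, for $|x|\le2r$, differentiate the mollifier and use $\int_{B(0,3r)}|L|\lesssim r^{n-1}$. For $|x|>2r$, differentiate $L$ in the formula $L_r(x)=\int L(x-ry)\eta(y)\,dy$.

**Lemma 4.** *Let $L$ be admissible and let $\varphi$ be a bump on $B(z,r)$. For every $x\in\mathbb R^n$,*
$$\Big|\int\varphi(y)\big(L(x-y)-L_r(x-z)\big)T(y)\,dy\Big|\lesssim\Big(1+\frac{|x-z|}r\Big)^{-2}.$$

*Proof.* Suppose first that $|x-z|>2r$. The number $L_r(x-z)$ is a weighted average of $L(x-\cdot)$ over $B(z,r)$. By (3) and the mean value theorem, the function multiplying $T$ is $O(r|x-z|^{-2})$ times a bump on $B(z,r)$. So (2) gives the claim.

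Now let $|x-z|\le2r$. By (2) and (4), $|L_r(x-z)\int\varphi T|\lesssim1$. Also $|(L-L_r)*T|\le2$, because $L_r*T=(L*T)_r$. It therefore suffices to show that $|\int wT|\lesssim1$, where
$$w(y)=\varphi(y)L(x-y)-\varphi(x)\,(L-L_r)(x-y).$$
Let $d=|x-y|>0$ and $|s|\le n-1$.

* If $d\le3r$, write $w(y)=(\varphi(y)-\varphi(x))L(x-y)+\varphi(x)L_r(x-y)$. Since $|\varphi(y)-\varphi(x)|\lesssim d/r$, (3) and (4) give $|\partial^sw(y)|\lesssim r^{-1}d^{-|s|}$.
* If $d>3r$, then $\varphi$ vanishes near $y$. Integrating the second estimate in (4) over radii from $0$ to $r$ gives $|\partial^sw(y)|\lesssim r\,d^{-2-|s|}$.

Split $w$ by a smooth dyadic partition of unity on $\mathbb R^n\setminus\{x\}$, with the $j$-th piece supported where $2^{j-2}r\le d\le2^jr$. This piece is $O(r^{-1}\min(1,4^{-j}))$ times a bump on $B(x,2^jr)$. By (2),
$$\Big|\int wT\Big|\lesssim\sum_{j\in\mathbb Z}2^{-|j|}\lesssim1.\qquad∎$$

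*Proof of Proposition A.* Let $F=\operatorname{supp}T$. We apply Lemma 1 to the weak-$*$ compact set of probability measures $\tau$ on $F$ and to the functions $\tau\mapsto(L*\tau)(x)$, where $L$ is admissible and $x\in\mathbb R^n$. A convex combination of these functions has the form $\tau\mapsto\int f\,d\tau$, with
$$f(y)=\sum_lc_l\,L^{(l)}(x_l-y),\qquad c_l\ge0,\quad\sum_lc_l=1,\quad L^{(l)}\text{ admissible}.$$
It suffices to prove that $\min_Ff\le C/m$ for every such $f$. Indeed, Lemma 1 then gives $\tau$ with $L*\tau\le C/m$ for all admissible $L$. Since $-L$ is admissible whenever $L$ is, we can take $\mu=m\tau$.

So suppose that $0<\lambda<\min_Ff$. We must show that $\lambda m\lesssim1$. Admissibility gives $|\int fT|\le1$, so it is enough to prove
$$\Big|\int(f-\lambda)\,T\Big|\lesssim1. \tag{5}$$

Put
$$\sigma=\sum_lc_l\delta_{x_l},\qquad D(z,\rho)=\int\Big(1+\frac{|x-z|}\rho\Big)^{-2}d\sigma(x).$$
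Since $\eta$ is even, $f_\rho(z)=\sum_lc_lL^{(l)}_\rho(x_l-z)$. By Lemma 4 and (4), for every bump $\varphi$ on $B(z,\rho)$,
$$\Big|\int\varphi\,\big(f-f_\rho(z)\big)\,T\Big|\lesssim D(z,\rho),\qquad|\partial_\rho f_\rho(z)|\lesssim\frac{D(z,\rho)}{\rho^{2}}. \tag{6}$$

Fix $z\in F$. The continuous function $\rho\mapsto f_\rho(z)$ tends to $f(z)>\lambda$ as $\rho\to0$, and to $0$ as $\rho\to\infty$. Hence
$$f_t(z)=\lambda\quad\text{for some }t>0.$$
Let $B_z=B(z,r)$ be the ball that Lemma 3 gives for $\sigma$, $z$ and $t$. By (1), and since $3/2<2$,
$$D(z,\rho)\lesssim\sum_{j\ge0}4^{-j}\sigma(B(z,2^j\rho))\lesssim(\rho/r)^{3/2}\sigma(B_z)\qquad(\rho\ge t). \tag{7}$$
By (6) and (7), and since $3/2>1$,
$$|f_{4r}(z)-\lambda|\le\int_t^{4r}|\partial_\rho f_\rho(z)|\,d\rho\lesssim\sigma(B_z)\int_0^{4r}\Big(\frac\rho r\Big)^{3/2}\frac{d\rho}{\rho^2}=\frac{4\sigma(B_z)}r .$$
Combining this with (2), (6) and (7), we find that every bump $\varphi$ on $4B_z$ satisfies
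$$\Big|\int\varphi\,(f-\lambda)\,T\Big|\lesssim D(z,4r)+r\,|f_{4r}(z)-\lambda|\lesssim\sigma(B_z). \tag{8}$$

By compactness, finitely many of the balls $B_z$ cover $F$. Apply Lemma 2 to them, obtaining disjoint balls $B_j$ and functions $\varphi_j$. By (8),
$$\Big|\int(f-\lambda)T\Big|\le\sum_j\Big|\int\varphi_j\,(f-\lambda)T\Big|\lesssim\sum_j\sigma(B_j)\le1 .$$
This is (5). ∎

## 4. From $n-1$ components to all components

**Proposition B.** *Let $\mu$ be a positive measure of mass $m>0$ with bounded density and compact support. Suppose that $\mu(B(x,r))\le r$ for all $x$ and $r$, and that $\|K^i*\mu\|_\infty\le1$ for $i\ne k$. Then there is a measure $\nu$ with $0\le\nu\le\mu$, of mass at least $m/4$, such that $\|K*\nu\|_\infty\lesssim1$.*

*Proof.* The function $|K|*\mu$ is bounded. Thus all potentials below are defined everywhere, and Fubini's theorem applies.

**Step 1: symmetrization.** For distinct $x,y,z$, let
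$$p_i(x,y,z)=K^i(x-y)K^i(x-z)+K^i(y-x)K^i(y-z)+K^i(z-x)K^i(z-y).$$
With $a=y-x$ and $b=z-y$,
$$p_i=\frac{a_i(a_i+b_i)|b|^2-a_ib_i|a+b|^2+b_i(a_i+b_i)|a|^2}{|a|^2|b|^2|a+b|^2}
=\frac{\sum_{j\ne i}(a_ib_j-a_jb_i)^2}{|a|^2|b|^2|a+b|^2}. \tag{9}$$
The $j$-th term of $p_k$ also occurs in $p_j$. Hence
$$0\le p:=\sum_{i=1}^np_i\le2\sum_{i\ne k}p_i. \tag{10}$$

For $i\neq k$ we have $\iiint p_i\,d\mu\,d\mu\,d\mu=3\int(K^i*\mu)^2d\mu\le3m$. By (10) and Chebyshev's inequality, the set
$$A=\Big\{x:\iint p(x,y,z)\,d\mu(y)\,d\mu(z)\le12n\Big\}$$
has measure $M:=\mu(A)\ge m/2$. Put $\omega=\mu|_A$, and write $v_U=K*(1_U\omega)$ for Borel sets $U$. We claim that
$$\int_S|v_U|^2\,d\omega\lesssim\omega(S)\qquad\text{for all Borel sets }U\subset S. \tag{11}$$
Integrating $p$ over $S\times U\times U$ gives
$$\int_S|v_U|^2d\omega+2\int_Uv_U\cdot v_S\,d\omega=\int_S\int_U\int_Up\,d\omega\,d\omega\,d\omega\le12n\,\omega(S).$$
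Let $\|\cdot\|$ be the norm of $L^2(\omega|_S)$. The case $U=S$ gives $\|v_S\|^2\le4n\,\omega(S)$. The general case gives $\|v_U\|^2\le12n\,\omega(S)+2\|v_U\|\|v_S\|$. Together these prove (11).

**Step 2: duality.** Consider the weak-$*$ compact convex set
$$X=\Big\{h\in L^\infty(\omega):0\le h\le1,\ \int h\,d\omega\ge M/2\Big\}.$$
For $y\in\mathbb R^n$ and a unit vector $e$, the function $h\mapsto e\cdot(K*(h\omega))(y)$ is continuous on $X$, because $K(y-\cdot)\in L^1(\omega)$. A convex combination of such functions is at most $\int|K*(h\omega)|\,d\sigma$, for some finitely supported probability measure $\sigma$.

It therefore suffices to find, for each such $\sigma$, a Borel set $U$ with
$$\omega(U)\ge M/2,\qquad\int|v_U|\,d\sigma\lesssim1. \tag{12}$$
Lemma 1 then gives $h\in X$ with $|K*(h\omega)|\lesssim1$ everywhere, and we take $\nu=h\omega$.

**Step 3: proof of (12).** For each atom $y$ of $\sigma$, let $t_y$ be the largest $t>0$ such that
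$$\omega(B(y,3t))\le\tfrac M2\,\sigma(B(y,t)).$$
It exists because the inequality holds for small $t$ and fails for large $t$, its left side is continuous, and its right side is nondecreasing. Let
$$U=\mathbb R^n\setminus\bigcup_yB(y,t_y).$$
By the first part of Lemma 2, $\omega(\mathbb R^n\setminus U)\le M/2$.

Let $B_y=B(y,r_y)$ be the ball that Lemma 3 gives for $\omega$, $y$ and $t_y$. Since $2r_y>t_y$, the maximality of $t_y$ and (1) give
$$\tfrac M2\,\sigma(2B_y)\le\omega(6B_y)\lesssim\omega(B_y). \tag{13}$$

Fix $y$, and write $v_U=v'+v''$ with $v'=v_{U\cap2B_y}$ and $v''=v_{U\setminus2B_y}$. The set $U$ misses $B(y,t_y)$, so (1) and the growth bound give
$$|v'(y)|\le\int_{t_y<|u-y|\le2r_y}\frac{d\omega(u)}{|u-y|}\le2\int_{t_y}^{4r_y}\omega(B(y,\rho))\frac{d\rho}{\rho^2}\lesssim\frac{\omega(B_y)}{r_y}\le1 .$$
For $x\in B_y$, the growth bound also gives
$$|v''(y)-v''(x)|\lesssim\int_{|u-y|>2r_y}\frac{r_y}{|u-y|^2}\,d\omega(u)\lesssim1 .$$
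Thus $|v_U(y)|\le C+|v'(x)|+|v_U(x)|$ for all $x\in B_y$. By (11) with $S=2B_y$, (13) and Cauchy–Schwarz, the $\omega$-average of $|v'|$ over $B_y$ is $O(1)$. Averaging in $x$ and then integrating in $y$, we obtain
$$\int|v_U|\,d\sigma\le C+\int|v_U|\,g\,d\omega,\qquad g=\int\frac{1_{B_y}}{\omega(B_y)}\,d\sigma(y). \tag{14}$$

If $B_{y'}$ meets $B_y$ and $r_{y'}\le r_y$, then $y'\in2B_y$. So, by symmetry and (13),
$$\int g^2d\omega=\iint\frac{\omega(B_y\cap B_{y'})}{\omega(B_y)\,\omega(B_{y'})}\,d\sigma(y')\,d\sigma(y)\le2\int\frac{\sigma(2B_y)}{\omega(B_y)}\,d\sigma(y)\lesssim\frac1M .$$
On the other hand, $\int|v_U|^2d\omega\lesssim M$ by (11) with $S=\mathbb R^n$. Cauchy–Schwarz in (14) now gives (12). ∎

## 5. Proof of the theorem

We use two textbook facts.

**(a)** If $g$ is bounded, is supported in a ball $B$ and has integral zero, then $\|g\|_{H^1}\lesssim|B|\,\|g\|_\infty$ [St2, Ch. III].

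**(b)** The Fourier transform of $K^j$ is $c_n\xi_j/|\xi|^n$, for a complex constant $c_n\ne0$ [St1, Ch. III, §3].

The inequality $\Gamma_+\le\Gamma$ holds by definition.

### The inequality $\Gamma_{\hat k}\lesssim\Gamma_+$

Let $T$ be as in the definition of $\Gamma_{\hat k}(E)$. We may assume that $m=\langle T,1\rangle>0$.

If $\varphi$ is a bump on a ball of radius $r$ and $|s|=n-1$, then $\|\partial^s\varphi\|_{H^1}\lesssim r$ by (a). Hence $|\langle T,\varphi\rangle|\lesssim r$. This is our only use of the condition $G(T)\le1$. By averaging over translates of $\varphi$, the same bound holds for $T_\delta$, for every $\delta>0$. So $cT_\delta$ satisfies (2) for some $c=c(n)>0$.

Fix a smooth $\chi$ with $1_{B(0,1)}\le\chi\le1_{B(0,2)}$. After multiplication by a small dimensional constant, the following kernels are admissible for $cT_\delta$:

* $r^{-1}\chi(\cdot/r)$ for every $r>0$, by (2);
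* $(K^i)_\delta$ for $i\ne k$, by (4) and $\|K^i*T\|_\infty\le1$.

Proposition A gives a positive measure $\mu$ of mass $cm$, supported within distance $\delta$ of $E$, such that
$$\mu(B(x,r))\lesssim r\quad\text{for all }x,r,\qquad\|K^i*\mu_\delta\|_\infty\lesssim1\quad\text{for }i\ne k.$$
The measure $\mu_\delta$ has a smooth density and satisfies the same growth bound. Apply Proposition B to a small dimensional multiple of it. We obtain a positive measure $\nu^{(\delta)}$, supported within distance $2\delta$ of $E$, with mass comparable to $m$ and $\|K*\nu^{(\delta)}\|_\infty\lesssim1$.

Let $\nu$ be a weak-$*$ limit of these measures along a sequence $\delta\to0$. It is supported on $E$ and has mass comparable to $m$. For $\psi\in C_c^\infty$, the function $K*\psi$ is continuous, so the bound
$$\Big|\int K*\psi\,d\nu^{(\delta)}\Big|=\Big|\int\psi\,(K*\nu^{(\delta)})\Big|\lesssim\|\psi\|_1$$
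passes to the limit. Therefore $\|K*\nu\|_\infty\lesssim1$, and $m\lesssim\Gamma_+(E)$.

### The inequality $\Gamma\lesssim\Gamma_{\hat k}$

This is the easy direction, and we argue as in [MPV]. It suffices to show that $G(T)\lesssim\|K*T\|_\infty$.

For $\varphi\in C_c^\infty$, put $\psi_j=\partial_j(-\Delta)^{(n-2)/2}\varphi$. If $n$ is even, $\psi_j$ is a fixed linear combination of derivatives of $\varphi$ of order $n-1$. If $n$ is odd, it is $R_j$ applied to such a combination. In both cases
$$\|\psi_j\|_1\lesssim\max_{|s|=n-1}\|\partial^s\varphi\|_{H^1}.$$
By (b), the Fourier transform of $K^j*T_\delta$ is the integrable function $c_n\xi_j|\xi|^{-n}\widehat{T_\delta}$. Since $\sum_j\xi_j|\xi|^{n-2}\cdot\xi_j|\xi|^{-n}=1$, Fourier inversion gives, for a dimensional constant $c_n'$,
$$\int\varphi\,T_\delta=c_n'\sum_j\int\psi_j\,(K^j*T_\delta).$$
We have $\|K*T_\delta\|_\infty\le\|K*T\|_\infty$. Letting $\delta\to0$, we get
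$$|\langle T,\varphi\rangle|\lesssim\|K*T\|_\infty\max_{|s|=n-1}\|\partial^s\varphi\|_{H^1}.$$
Thus $G(T)\lesssim\|K*T\|_\infty$, and the theorem is proved. ∎
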